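\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\AS}{\wp}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Artin-Schreier extensions by interpolation]
{Artin-Schreier extensions in NIP and simple fields, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, by solving one Vandermonde system, the theorem of Kaplan,
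Scanlon and Wagner that infinite NIP fields are Artin-Schreier closed and
that simple fields have finitely many Artin-Schreier extensions.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{sca}, Scanlon proved that the map $\AS(x)=x^{p}-x$ is onto in every
infinite stable field of characteristic $p$. Kaplan, Scanlon and Wagner
\cite{ksw} extended this to NIP fields. Hempel \cite{hem} then treated
$m$-dependent fields, and Johnson \cite{jtype} type-definable NIP fields. The
result is an ingredient in the recent proof of the stable fields conjecture in
positive characteristic \cite{cfty}. The argument of \cite{ksw} applies the
Baldwin-Saxl condition to the groups $a\,\AS(K)$; its difficult step is to
identify the algebraic group $a_{0}\AS(x_{0})=\dots=a_{n}\AS(x_{n})$ with the
additive group, over a perfect subfield. Two more elementary versions are
known. Bays \cite[Appendix A]{chh} writes this isomorphism down with the help
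of a Moore matrix. Johnson \cite{jalg,jtype} avoids it by factoring the
polynomials $\prod_{v\in V}(X-v)$, for finite additive subgroups $V$; he then
uses a chain condition to show that a root chosen in an extension of $K$
lies in $K$.

A simple field may have Artin-Schreier extensions, but by \cite{ksw} their
number is finite, or bounded if the field is only type-definable. The proof
combines the same algebraic group with a version of Schlichting's Theorem.
Chernikov, Kaplan and Simon \cite{cks} obtained finiteness for definable
NTP$_{2}$ fields, again from this group and a chain condition. Boissonneau
\cite{boi} extracted from the proofs in \cite{ksw,hem,cks} explicit formulas
witnessing the failure of NIP, $m$-dependence and NTP$_{2}$.

Here we deduce both theorems of \cite{ksw} from one observation,
Lemma~\ref{key}: for suitable $a_{0},\ldots,a_{n}$, the classes of
$a_{0}x,\ldots,a_{n}x$ modulo $\AS(K)$ can be prescribed at will. Its proof
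takes a few lines, and the independence property and the tree property are
read off from it directly. No algebraic group, chain condition, perfect subfield
or auxiliary root is needed. The proof for NIP fields consists of
Lemma~\ref{key} and Theorem~\ref{main}. The last section shows that the same
computation also shortens a known argument on valued fields.

The closest earlier work is that of Bays, as our Vandermonde matrix is a
special Moore matrix; the difference is that we compute in $K/\AS(K)$, where
the Frobenius map is the identity. Moving powers of Frobenius across a product
in this way is the classical device behind the adjoint of an additive
polynomial \cite{ore,poo}. The formulas we use are those of \cite{boi}, up to
a change of variables, and the array of cosets in Section~\ref{simple} is of
the kind used in \cite[Lemma 2.1]{cks}.

\section{Preliminaries}

\begin{notation}
\begin{enumerate}
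\item $K$ denotes a field of characteristic $p>0$. The map $\AS(x)=x^{p}-x$ is
additive, with kernel $\F_{p}$. For $a,b\in K$ we write $a\equiv b$ if
$a-b\in\AS(K)$. Thus
\begin{equation}\label{frob}
z^{p^{r}}\equiv z\qquad\text{for all }z\in K\text{ and }r<\omega,
\end{equation}
since $z^{p^{r}}-z=\AS(z+z^{p}+\dots+z^{p^{r-1}})$.
\item Type-definable objects live in a monster model $\M$ of a complete theory
$T$. A field is type-definable over a small set $A$ if its domain and the
graphs of its operations are. By compactness, projections of sets
type-definable over $A$ are type-definable over $A$.
\end{enumerate}
\end{notation}

\begin{defn}
An \emph{Artin-Schreier extension} of $K$ is a proper extension $K(\alpha)$,
inside a fixed algebraic closure, with $\AS(\alpha)\in K$. If there is none,
$K$ is \emph{Artin-Schreier closed}.
\end{defn}

\begin{rem}\label{count}
There are at most $[K:\AS(K)]$ Artin-Schreier extensions of $K$, and none if
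$\AS(K)=K$.
\end{rem}
\begin{proof}
If $\AS(\alpha)-\AS(\beta)=\AS(z)$ with $z\in K$, then
$\alpha-\beta-z\in\F_{p}$, so $K(\alpha)=K(\beta)$. Hence $K(\alpha)$ depends
only on the coset of $\AS(\alpha)$, and the zero coset gives $K$ itself.
\end{proof}

The following lemma contains all the algebra we need.

\begin{lem}\label{key}
Let $K$ be infinite and $n<\omega$. There are $a_{0},\ldots,a_{n}\in K$ such
that for any $c_{0},\ldots,c_{n}\in K$ some $x\in K$ satisfies
\[
a_{i}x\equiv c_{i}\qquad\text{for all }i\leq n.
\]
\end{lem}
\begin{proof}
Choose $t\in K^{\times}$ with $t,t^{p},\ldots,t^{p^{n}}$ distinct; this
excludes only finitely many elements. Put $a_{i}=t^{ip^{n}}$. The Vandermonde
matrix $\big((t^{p^{j}})^{i}\big)_{i,j\leq n}$ is invertible, so given the
$c_{i}$ there are $d_{0},\ldots,d_{n}\in K$ with
$\sum_{j\leq n}d_{j}t^{ip^{j}}=c_{i}$ for all $i\leq n$. Let
$x=\sum_{j\leq n}d_{j}^{\,p^{n-j}}$. By \eqref{frob},
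\[
a_{i}x=\sum_{j\leq n}\big(d_{j}t^{ip^{j}}\big)^{p^{n-j}}
\equiv\sum_{j\leq n}d_{j}t^{ip^{j}}=c_{i}.\qedhere
\]
\end{proof}

\section{Simple fields}\label{simple}

From simplicity theory we need only the definition.

\begin{defn}
Let $\phi(x;w)$ be a formula.
\begin{enumerate}
\item It has the \emph{tree property} if there are $k<\omega$ and tuples
$b_{\eta}$, for non-empty $\eta\in\omega^{<\omega}$, such that
$\{\phi(x;b_{\eta^{\frown}j})\mid j<\omega\}$ is $k$-inconsistent for all
$\eta\in\omega^{<\omega}$, and
$\{\phi(x;b_{f\upharpoonright i})\mid0<i<\omega\}$ is consistent for all
$f:\omega\to\omega$.
\item It has \emph{TP$_{2}$} if there are $k<\omega$ and an array
$(b_{i,j})_{i,j<\omega}$ such that each row $\{\phi(x;b_{i,j})\mid j<\omega\}$
is $k$-inconsistent, and each path $\{\phi(x;b_{i,f(i)})\mid i<\omega\}$ is
consistent.
\end{enumerate}
A theory is \emph{simple} if no formula has the tree property, and
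\emph{NTP$_{2}$} if no formula has TP$_{2}$.
\end{defn}

An array as in (2) gives a tree as in (1) by setting
$b_{\eta^{\frown}j}=b_{|\eta|,j}$. So simple theories are NTP$_{2}$. For fields
which are not definable we shall also use the Erd\H{o}s-Rado Theorem.

\begin{fact}\label{er}
\cite{er} Let $\kappa$ be an infinite cardinal. If the two-element subsets of a
set of size greater than $2^{\kappa}$ are coloured with $\kappa$ colours, then
there is a homogeneous subset of size $\kappa^{+}$.
\end{fact}

\begin{thm}\label{simplethm}
Let $T$ be simple, or merely NTP$_{2}$. A field $K$ definable in $T$ has
finitely many Artin-Schreier extensions. A field $K$ type-definable over $A$
has boundedly many, namely at most $2^{|T|+|A|}$.
\end{thm}
\begin{proof}
By Remark~\ref{count} it is enough to bound $[K:\AS(K)]$, so we may take $K$
infinite. Let $\pi(x;y,z)$ be a partial type over $A$, closed under
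conjunction, which says that $x,y,z\in K$ and $xy\equiv z$. If the bound
fails, there are $\phi\in\pi$ and $(c_{j})_{j<\omega}$ in $K$ such that
\begin{equation}\label{rows}
\phi(x;y,c_{j})\wedge\phi(x;y,c_{l})\ \text{ has no solution }(x,y)
\text{ for }j\neq l.
\end{equation}
Indeed, if $K$ is definable, take for $\phi$ a formula equivalent to $\pi$, and
take the $c_{j}$ in distinct cosets. In general, for $c\not\equiv c'$ in $K$ the
type $\pi(x;y,c)\cup\pi(x;y,c')$ is inconsistent, and by compactness so is
$\phi(x;y,c)\wedge\phi(x;y,c')$ for some $\phi\in\pi$. Colour each pair of
coset representatives by such a $\phi$, and apply Fact~\ref{er} with
$\kappa=|T|+|A|$.

Given $n$, take $a_{0},\ldots,a_{n}$ from Lemma~\ref{key} and consider the
array of formulas $\phi(x;a_{i},c_{j})$ for $i\leq n$ and $j<\omega$. Its rows
are $2$-inconsistent by \eqref{rows}. Its paths are consistent, because for
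any $f$ the lemma gives $x\in K$ with $a_{i}x\equiv c_{f(i)}$ for all
$i\leq n$. By compactness $\phi$ has TP$_{2}$, a contradiction.
\end{proof}

\begin{rem}
The bounds hold for $K(M)$ in every model $A\subseteq M\prec\M$. For if
$c\in K(M)$, the roots of $X^{p}-X-c$ in $K$ are algebraic over $M$ and so lie
in $M$; thus $K(M)/\AS(K(M))$ embeds in $K/\AS(K)$.
\end{rem}

\section{NIP fields}

\begin{defn}
A formula $\phi(x,y)$ has the \emph{independence property} if for every $n$
there are $a_{0},\ldots,a_{n}$ and $(b_{I}:I\subseteq\{0,\ldots,n\})$ such that
$\phi(b_{I},a_{i})$ holds exactly when $i\in I$. A theory is \emph{NIP} if none
of its formulas has this property.
\end{defn}

\begin{thm}\label{main}
Every infinite NIP field of characteristic $p>0$ is Artin-Schreier closed.
\end{thm}
\begin{proof}
Suppose $c\in K\setminus\AS(K)$. Given $n$, take $a_{0},\ldots,a_{n}$ from
Lemma~\ref{key}. For each $I\subseteq\{0,\ldots,n\}$ there is $b_{I}\in K$ with
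$a_{i}b_{I}\equiv0$ for $i\in I$ and $a_{i}b_{I}\equiv c$ for $i\notin I$. So
the formula $\exists z\,(xy=z^{p}-z)$ has the independence property.
\end{proof}

The consequences drawn in \cite[Sections 4 and 5]{ksw} for finite separable
extensions and for valued fields follow from this as they do there. The
type-definable case was left open in \cite{ksw} and settled by Johnson
\cite{jtype}. Since we control the coset of each $a_{i}b_{I}$, it requires just
one application of compactness.

\begin{thm}
Every infinite field of characteristic $p>0$ which is type-definable in a NIP
theory is Artin-Schreier closed.
\end{thm}
\begin{proof}
Suppose $c\in K\setminus\AS(K)$. The sets $\{(x,y)\in K^{2}\mid xy\equiv0\}$ and
$\{(x,y)\in K^{2}\mid xy\equiv c\}$ are type-definable and disjoint, so some
formula $\phi(x,y)$ holds on the first and fails on the second. The elements
$a_{i}$ and $b_{I}$ of the previous proof show that $\phi$ has the independence
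property.
\end{proof}

\section{Some results on $m$-dependent and valued fields}

Nothing in this section is needed above. We record that the proof of
Lemma~\ref{key} also applies to several variables and to ideals.

\begin{defn}
Let $m\geq1$. A theory is \emph{$m$-dependent} if there is no formula
$\phi(x;y_{0},\ldots,y_{m-1})$ with the following property: for every
$N\geq1$ there are tuples $(e_{r,i}:r<m,\ i<N)$ such that every subset of
$\{0,\ldots,N-1\}^{m}$ has the form
\[
\{(i_{0},\ldots,i_{m-1})\mid\ \models\phi(b;e_{0,i_{0}},\ldots,e_{m-1,i_{m-1}})\}
\]
for some $b$. For $m=1$ this is NIP.
\end{defn}

The case $J=k=K$ of the next proposition is Hempel's theorem
\cite[Theorem 6.3]{hem}.

\begin{prop}\label{ideal}
Let $k$ be an infinite subfield of $K$, and $J\subseteq K$ a $k$-subspace closed
under $p$-th powers. If $(K,+,\cdot,J)$ is $m$-dependent, then $\AS(J)=J$.
\end{prop}
\begin{proof}
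Run the proof of Lemma~\ref{key} with $t\in k$ and all $c_{i}\in J$. The
$d_{j}$ are $k$-linear combinations of the $c_{i}$, so $d_{j}$,
$d_{j}t^{ip^{j}}$ and $x$ belong to $J$. Hence $a_{i}x-c_{i}\in\AS(J)$ for all
$i\leq n$.

Suppose $c\in J\setminus\AS(J)$. Given $N$, let $n=N^{m}-1$ and
$e_{r,i}=a_{iN^{r}}$. As $a_{i}a_{j}=a_{i+j}$ whenever $i+j\leq n$, expansion in
base $N$ shows that the products $e_{0,i_{0}}\cdots e_{m-1,i_{m-1}}$ list
$a_{0},\ldots,a_{n}$ without repeating an index. Choosing each $c_{i}$ freely in
$\{0,c\}$, we see that the formula $xy_{0}\cdots y_{m-1}\in\AS(J)$ contradicts
$m$-dependence.
\end{proof}

We obtain the main step in the henselianity theorems of Johnson \cite{jdp}, for
$m=1$, and of Chernikov and Hempel \cite{chh}, whose proof follows the
isomorphism of Bays through several valuations. The use of
$\mm_{1}\cap\mm_{2}$ below comes from Johnson's argument.

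\begin{cor}
Let $\OO_{1}$ and $\OO_{2}$ be valuation rings of a field $K$ of characteristic
$p>0$. If $(K,+,\cdot,\OO_{1},\OO_{2})$ is $m$-dependent, then $\OO_{1}$ and
$\OO_{2}$ are comparable.
\end{cor}
\begin{proof}
Suppose not. Then $K$ is infinite, and $\AS(K)=K$ by Proposition~\ref{ideal}.
So $\AS$ is onto, but not injective, on the relative algebraic closure $k$ of
$\F_{p}$ in $K$, and $k$ must be infinite. Its non-zero elements are roots of
unity, whence $k\subseteq\OO_{1}\cap\OO_{2}$. Let $\mm_{i}$ be the maximal ideal
of $\OO_{i}$. Proposition~\ref{ideal} applies to $J=\mm_{1}\cap\mm_{2}$ and
gives $\AS(J)=J$.

Take $u\in\OO_{1}\setminus\OO_{2}$ and $w\in\OO_{2}\setminus\OO_{1}$, and put
$b=u/(u+w)$. Then $b\in\mm_{1}$ and $b-1\in\mm_{2}$, so
$\AS(b)=\AS(b-1)\in J$. The preimages of $\AS(b)$ are the elements $b+i$ with
$i\in\F_{p}$. But $b+i\in\mm_{1}$ only for $i=0$, and $b+i\in\mm_{2}$ only for
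$i=-1$. Hence $\AS(b)\notin\AS(J)$, a contradiction.
\end{proof}

\end{document}
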